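\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Toric manifolds over wedges of polygons]{Nested cofaces and the
projectivity of toric manifolds over wedges of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_m(J)$ be an iterated simplicial wedge of an $m$-gon. Choi and Park
proved that all toric manifolds over $P_m(J)$ are projective by first
classifying them. In this paper, we give a short proof which needs no
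classification. It also shows that the ample cone of such a manifold is the
ample cone of a single invariant surface.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \emph{toric manifold} is a smooth complete complex toric variety. It is
encoded by a complete non-singular fan, and we say that it lies \emph{over} a
simplicial complex $K$ if $K$ is the face complex of that fan. Toric manifolds
of dimension two are projective, but those of higher dimension need not be
\cite{Oda}. One may therefore ask which complexes $K$ force projectivity.

Many known examples come from the \emph{wedge operation}. If $K$ has $m$
vertices and $J=(j_1,\dotsc,j_m)$ is a tuple of positive integers, then
wedging $j_i-1$ times at the $i$th vertex, for each $i$, produces a complex
$K(J)$; see \cite{BBCG}. Kleinschmidt \cite{Kl} treated toric manifolds of
Picard number two, which lie over wedges of the quadrilateral. Kleinschmidt
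and Sturmfels \cite{KS} proved projectivity in Picard number three, where
wedges of the pentagon occur. Choi and Park \cite{CP1,CP2} developed a general
method for studying toric manifolds over $K(J)$ through their
\emph{projections}, which are invariant submanifolds lying over $K$. In
\cite{CP3} they applied it to the boundary complex $P_m$ of an arbitrary
$m$-gon and obtained the following.

\begin{theorem}[Choi--Park]\label{thm:main}
Let $m\ge3$ and $J\in\Z_+^m$. Then all toric manifolds over $P_m(J)$ are
projective.
\end{theorem}

The proof in \cite{CP3}, which is the only one known to us, has two stages.
The first classifies the fans over $P_m(J)$ by the diagrams and puzzles of
\cite{CP2}, and reduces the problem to wedges at two opposite rays. The second
studies the Shephard diagram of the reduced fan near a Radon point and finds a
point common to all cofaces.

We replace both stages by one observation: \emph{the cofaces are nested}.
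Choose a positive linear relation among the ray generators, and regard its
coefficients as weights on the vertices. A projection is specified by choosing
one copy of each vertex of the polygon. When one copy is exchanged for a
lighter one, the cofaces of the projection can only grow. Hence the projection
given by the heaviest copies has the smallest cofaces, and any class which is
ample on this surface is ample on the whole manifold. Apart from the
definition of $P_m(J)$, we use only textbook facts on toric varieties, which
are stated in Section~\ref{sec:plane}.

Some ingredients have earlier sources. The projectivity criterion below is the
homogeneous form of Shephard's criterion \cite{She}, and the idea of applying
it to a wedge through the projections is from \cite[Proposition~5.9]{CP1}.
Lemma~\ref{lem:sign} is a counterpart, for divisor classes, of the description
of ``shifts'' in \cite[Proposition~3.2]{CP3}; we prove it directly. What we
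add is the nesting (Proposition~\ref{prop:exchange}), the choice of the
heaviest projection, and the resulting description of the ample cone
(Corollary~\ref{cor:ample}).

The paper has three further sections. Section~\ref{sec:plane} fixes the
notation and deals with a single projection. Section~\ref{sec:exchange}
compares two projections which differ in one vertex.
Section~\ref{sec:proj} deduces Theorem~\ref{thm:main}.

\section{Plane fans and cofaces}\label{sec:plane}

In this section we describe the facets of $P_m(J)$, recall the criterion for
projectivity, and check it on one plane fan. Indices of vertices of $P_m$ are
read modulo $m$, so the edges of $P_m$ are the sets $\{a,a+1\}$.

The complex $P_m(J)$ has vertex set $V=V_1\sqcup\dotsb\sqcup V_m$ with
$|V_i|=j_i$. A subset $F\subseteq V$ is a face exactly when
$\{i\mid V_i\subseteq F\}$ is a (possibly empty) face of $P_m$. Call a tuple
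$T=(t_1,\dotsc,t_m)$ with $t_i\in V_i$ a \emph{transversal}. Then the facets
of $P_m(J)$ are the sets
\[
    \sigma(T,a)=V\setminus\{t_i\mid i\ne a,a+1\},
\]
where $T$ is a transversal and $1\le a\le m$.

Fix a toric manifold $M$ over $P_m(J)$. Let $\Sigma$ be its fan in $\R^n$, and
let $u_v\in\Z^n$ be the primitive generator of the ray of $v\in V$. The space
$W=\Pic(M)\otimes\R$ is spanned by the classes $D_v$ of the invariant prime
divisors, and the linear relations among them are exactly
\begin{equation}\label{eq:rel}
    \sum_{v\in V}\xi(u_v)D_v=0,\qquad \xi\colon\R^n\to\R\text{ linear};
\end{equation}
see \cite[\S4.2]{CLS}. Let $\sigma$ be a facet. Since $\{u_v\}_{v\in\sigma}$
is a basis of $\R^n$, it follows that $\{D_v\}_{v\notin\sigma}$ is a basis of
$W$. The \emph{coface} of $\sigma$ is the open cone
\[
    \widehat\sigma=\Bigl\{\sum_{v\notin\sigma}\alpha_vD_v \Bigm|
    \text{all }\alpha_v>0\Bigr\}\subset W.
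\]

\begin{theorem}[{\cite[\S6.1]{CLS}, \cite[\S3.4]{Ful}}]\label{thm:criterion}
A line bundle on a toric manifold is ample if and only if its class lies in
the coface of every facet. In particular, the manifold is projective if these
cofaces have a common point.
\end{theorem}

The first assertion is the usual strict convexity criterion. Indeed, if $\xi$
is the linear function with $\xi(u_v)=h_v$ for $v\in\sigma$, then
$\sum_v h_vD_v=\sum_{v\notin\sigma}(h_v-\xi(u_v))D_v$. The second follows
because a nonempty open cone contains a lattice point.

Now let $T$ be a transversal. The vertices outside $T$ form a face whose link
is the $m$-gon $t_1,\dotsc,t_m$. The quotient of $\R^n$ by the span of
$\{u_v\mid v\notin T\}$ is a plane, which we identify with $\R^2$. Write
$\bar u_i$ for the image of $u_{t_i}$. The star of this face projects to a
complete fan in $\R^2$, whose maximal cones are spanned by the pairs
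$\bar u_a,\bar u_{a+1}$ \cite[\S3.1]{Ful}. Thus $\bar u_1,\dotsc,\bar u_m$ go
once around the origin in this order. This is the fan of an invariant surface
$M_T\subseteq M$, the \emph{projection} of $M$ given by $T$. By
\eqref{eq:rel}, the linear relations among $D_{t_1},\dotsc,D_{t_m}$ are
exactly
\begin{equation}\label{eq:planerel}
    \sum_{i=1}^m\mu(\bar u_i)D_{t_i}=0,\qquad
    \mu\colon\R^2\to\R\text{ linear}.
\end{equation}

The next lemma is the familiar proof that toric surfaces are projective.

\begin{lemma}\label{lem:plane}
The class $A_T=\sum_{i=1}^m\|\bar u_i\|D_{t_i}$ lies in $\widehat\sigma(T,a)$
for every $a$.
\end{lemma}

\begin{proof}
Let $\mu$ be the linear function which agrees with the Euclidean norm at
$\bar u_a$ and $\bar u_{a+1}$. The line $\mu=1$ cuts off from the unit circle
the arc lying in the cone spanned by these two vectors. No other $\bar u_i$
lies in that cone, so $\mu(\bar u_i)<\|\bar u_i\|$ for $i\ne a,a+1$. By
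\eqref{eq:planerel}, we have
$A_T=\sum_{i\ne a,a+1}(\|\bar u_i\|-\mu(\bar u_i))D_{t_i}$.
\end{proof}

\section{The Exchange}\label{sec:exchange}

Throughout this section, $T$ is a transversal, and $T'$ is obtained from $T$
by replacing $t_k$ with another vertex $w\in V_k$. For each $a$, we expand
$D_{t_k}-D_w$ in the basis of $W$ given by the facet $\sigma(T,a)$:
\begin{equation}\label{eq:expand}
    D_{t_k}-D_w=\sum_{i=1}^m c^a_iD_{t_i},\qquad c^a_a=c^a_{a+1}=0.
\end{equation}

\begin{lemma}\label{lem:sign}
For every $a$, we have $c^a_k=0$, and the numbers $c^a_1,\dotsc,c^a_m$ are
either all nonnegative or all nonpositive.
\end{lemma}

\begin{proof}
For the first assertion, we may assume $k\ne a,a+1$. Then $\sigma(T',a)$ is
obtained from $\sigma(T,a)$ by removing $w$ and inserting $t_k$. Let $\xi$ be
the linear function which is $1$ on $u_w$ and $0$ on the other generators of
$\sigma(T,a)$. Both facets give bases of $\Z^n$, and their cones lie on
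opposite sides of $\ker\xi$. Hence $\xi(u_{t_k})=-1$, and \eqref{eq:rel} reads
\[
    D_{t_k}-D_w=\sum_{i\ne k,a,a+1}\xi(u_{t_i})D_{t_i}.
\]
Therefore $c^a_k=0$.

For the second assertion, choose coordinates in the plane fan of $T$ so that
$\bar u_k$ lies on the $x$-axis, and let $y_i$ be the $y$-coordinate of
$\bar u_i$. Fix $a$. For any $b$, subtracting two instances of
\eqref{eq:expand} and using \eqref{eq:planerel} gives a linear function $\mu$
with $c^a_i-c^b_i=\mu(\bar u_i)$ for all $i$. By the first assertion
$\mu(\bar u_k)=0$, so $\mu=\lambda_b\,y$ for some $\lambda_b\in\R$. Taking
$i=b$ and $i=b+1$, we obtain
\[
    (c^a_b,\,c^a_{b+1})=\lambda_b\,(y_b,\,y_{b+1})\qquad\text{for every }b.
\]
Thus $c^a_i=0$ whenever $y_i=0$. Moreover, the ratio $c^a_i/y_i$ is constant
on each of the sets $\{i\mid y_i>0\}$ and $\{i\mid y_i<0\}$, because each
consists of cyclically consecutive indices. One of the two constants is zero,
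since $c^a_a=c^a_{a+1}=0$ while $y_a$ and $y_{a+1}$ are not both zero. So all
nonzero $c^a_i$ have the same sign.
\end{proof}

To decide which sign occurs, we fix once and for all a relation
\begin{equation}\label{eq:weights}
    \sum_{v\in V}p_vu_v=0\qquad\text{with all }p_v>0,
\end{equation}
and call $p_v$ the \emph{weight} of $v$. Such a relation exists: the vector
$-\sum_v u_v$ lies in a cone of $\Sigma$, so it is a nonnegative combination
of the $u_v$. By \eqref{eq:rel} and \eqref{eq:weights}, the assignment
$D_v\mapsto p_v$ defines a linear function on $W$.

\begin{proposition}\label{prop:exchange}
If $p_{t_k}\ge p_w$, then $\widehat\sigma(T,a)\subseteq\widehat\sigma(T',a)$
for every $a$.
\end{proposition}

\begin{proof}
If $k\in\{a,a+1\}$, the two facets are equal. Suppose otherwise. Applying
$D_v\mapsto p_v$ to \eqref{eq:expand} gives
$\sum_ic^a_ip_{t_i}=p_{t_k}-p_w\ge0$. By Lemma~\ref{lem:sign}, all $c^a_i$ are
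therefore nonnegative, and $c^a_k=0$. If $\alpha_i>0$ for all $i\ne a,a+1$,
then
\[
    \sum_{i\ne a,a+1}\alpha_iD_{t_i}
    =\alpha_kD_w+\sum_{i\ne k,a,a+1}(\alpha_i+\alpha_kc^a_i)D_{t_i},
\]
and the right-hand side lies in $\widehat\sigma(T',a)$.
\end{proof}

\section{The Projectivity: a proof of Theorem~\ref{thm:main}}\label{sec:proj}

It remains to choose the projection. From now on, $T=(t_1,\dotsc,t_m)$ is a
transversal in which each $t_i$ has the largest weight in $V_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T'=(t'_1,\dotsc,t'_m)$ be any transversal. We pass from $T$ to $T'$ by
replacing $t_i$ with $t'_i$, one index at a time. Since
$p_{t_i}\ge p_{t'_i}$, Proposition~\ref{prop:exchange} applies at each step
where the two vertices differ. Hence
\begin{equation}\label{eq:nested}
    \widehat\sigma(T,a)\subseteq\widehat\sigma(T',a)
    \qquad\text{for all }T'\text{ and }a.
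\end{equation}
By Lemma~\ref{lem:plane}, the class $A_T$ lies in the coface of every facet of
$P_m(J)$. So $M$ is projective by Theorem~\ref{thm:criterion}.
\end{proof}

The same inclusions determine all ample classes.

\begin{corollary}\label{cor:ample}
Restriction to $M_T$ is an isomorphism $W\to\Pic(M_T)\otimes\R$ which carries
the ample cone of $M$ onto the ample cone of $M_T$.
\end{corollary}

\begin{proof}
The classes $D_{t_i}$ span $W$ and restrict to the classes of the $m$
invariant curves of $M_T$. By \eqref{eq:planerel}, the two families satisfy
the same linear relations. So restriction is an isomorphism, and it sends the
cones $\widehat\sigma(T,a)$ to the cofaces of the plane fan. By
Theorem~\ref{thm:criterion} and \eqref{eq:nested}, both ample cones are
identified with $\bigcap_a\widehat\sigma(T,a)$.
\end{proof}

\begin{example}
The corollary can fail for other transversals. Let $m=4$ and $J=(2,1,1,1)$,
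and write $V_1=\{1,1'\}$. For an integer $d>0$, the vectors
\[
    (u_1,u_{1'},u_2,u_3,u_4)=
    \begin{pmatrix}
        1&0&0&-1&-d\\
        0&1&0&-1&0\\
        0&0&1&0&-1
    \end{pmatrix}
\]
give a $\CP^2$-bundle over $\CP^1$. Here $D_1=D_3+dD_4$, $D_{1'}=D_3$ and
$D_2=D_4$, and we may take the weights $(d+1,1,1,1,1)$. The heaviest
transversal is $(1,2,3,4)$, and its cofaces intersect in the open cone spanned
by $D_3+dD_4$ and $D_4$. This is the ample cone of $M$. The cofaces of
$(1',2,3,4)$ intersect in the strictly larger open cone spanned by $D_3$ and
$D_4$.
\end{example}

\begin{remark}
The essential use of non-singularity is the equality $\xi(u_{t_k})=-1$ in the
proof of Lemma~\ref{lem:sign}. For a general complete simplicial fan, this
number is still negative, but it may depend on $a$.
\end{remark}

\end{document}
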